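# Prismatic crystals and $p$-connections without divided powers

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $Y/S$ be a $p$-completely smooth morphism of crystalline prisms, and let $D$ be the prismatic envelope of a closed subscheme $X$ of the reduction of $Y$ modulo $p$. For smooth $X$, Ogus proved that prismatic crystals on $X/S$ correspond to $\mathcal O_D$-modules with integrable quasi-nilpotent $p$-connection, and that their cohomology is given by the $p$-de Rham complex. We give a short self-contained proof, valid for every closed subscheme $X$. It rests on one computation: modulo $p$, the product of an arbitrary prism with $D$ locally has a monomial basis on which the coordinate derivations act as shifts, up to lower terms. Divided powers, stratifications, Čech–Alexander complexes and coverings of the final object are not needed.

# 0 Introduction

## 0.1 Background and motivation

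Let $Y/S$ be a $p$-completely smooth morphism of $p$-torsion free $p$-adic formal schemes with Frobenius lifts. Let $X$ be a closed subscheme of the reduction $\overline Y$ of $Y$ modulo $p$, and let $D$ be its prismatic envelope. The main theorem of Ogus's paper [6, Proposition 4.2.1(2), Theorems 6.2.3 and 6.3.5] assumes that $X/\overline S$ is smooth and has three parts. First, $pd$ extends to an integrable quasi-nilpotent $p$-connection on $\mathcal O_D$. Second, evaluation on $D$ is an equivalence from crystals on the prismatic site [4] of $X/S$ to $\mathcal O_D$-modules with a compatible integrable quasi-nilpotent $p$-connection. Third, if $v$ is the projection to the étale topos of $X$, then

$$Rv_*E\cong(E_D\otimes\Omega^\bullet_{Y/S},\nabla)$$

for every crystal $E$, compatibly with reduction modulo all powers of $p$.

We prove these statements in Proposition 1.2.1 and Theorems 3.2.2 and 3.3.1. As in [6], the base and the Frobenius lifts are arbitrary, and crystals need not be flat or finitely generated. We make no assumption on $X$. The further results of [6], on the Sen operator and the $F$- and $\alpha$-transforms, are not treated here.

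Ogus's proof follows the crystalline pattern. He shows that $D$ covers the final object in the flat topology, so that crystals become stratified modules. He identifies the envelope of the diagonal with a divided power envelope, so that Taylor's formula converts stratifications into connections. He then passes from $Y$ to $X$ using the flatness of envelopes of regular immersions and an auxiliary site of small prisms.

Several other treatments are available. Morrow and Tsuji [5] prove a local $q$-analogue, and Tian [9] a local analogue for Hodge–Tate crystals. Tsuji [10] proves a $q$-deformation for affine embeddings which admit a bounded envelope, using coordinates killed by $\delta$. Wang [11] and Yu [12] show that a Frobenius lift modulo $p^2$ suffices. Yu, whose proof is the most elementary we know, also allows Koszul-regular immersions. The arguments of [9, 10, 11, 12] all go through stratifications and a divided power description of self-products. For the approach by stacks, see [3, Corollary 6.6] and [2, §5.1]. We do not recover the $q$-deformation or the refinement modulo $p^2$.

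## 0.2 Overview

We study the product $T\times D$ for *every* prism $T$ in the site, without passing to a cover on which $T\times D\to T$ has a section. Section 2 computes this product modulo $p$. The leading terms of its derivations are enough to give a Poincaré lemma, and to show that every integrable quasi-nilpotent connection on $T\times D$ relative to $T$ is induced from its horizontal sections. The rest, in Section 3, is formal. The horizontal sections *are* the value on $T$ of the desired crystal, and the Poincaré lemma resolves this crystal by $v_*$-acyclic sheaves. The product $T\times D$ depends only on the map $\overline T\to\overline Y$, so the structure of $D$ itself never matters.

Several ingredients are known, although we prove all of them. The elementary construction of $D$ and its $p$-connection is in [12]. Theorem 2.1.1 is a variant, with different generators and a different proof, of a special case of [6, Theorem 2.3.3]; see also [4, Proposition 3.13] and [10, §2]. The functor $L$ of §3.1 is Grothendieck's linearization [1, §6], used for prisms in [6, 10]. Inverting a functor by taking horizontal sections against a kernel is the method of [7] and [6, Theorem 5.5.2].

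What we believe to be new is the direct proof of Theorem 2.2.2 for arbitrary $T$, and the deduction of the whole theorem from it. We quote no theorem about prisms or crystals. We use only the lifting property of étale maps, the exactness of the Amitsur complex, and general sheaf cohomology.

## 0.3 A key example

Let $Y=\operatorname{Spf}\mathbf Z_p[x]^\wedge$, with $\phi(x)=x^p$, and let $X=\overline Y$. Let $T=\operatorname{Spf}C$, where $C=\mathbf Z_p[a]^\wedge$ and $\phi(a)=a^p+pa$, and map $\overline T$ to $X$ by $x\mapsto a$. The ring $P$ of $T\times Y$ contains $t=(x-a)/p$, and

$$t^p\equiv\phi(t)=\frac{(a+pt)^p-a^p}{p}-a\equiv-a\pmod p.$$

Since $-a$ is not a $p$th power in $\overline C$, there is no $C$-algebra map $P\to C$. Thus $T$ does not map to $Y$, and $P$ is not a divided power polynomial algebra over $C$. This is the difficulty usually removed by a flat cover. Nevertheless, the $C$-linear derivation $\partial=p\,\partial/\partial x$ satisfies

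$$\partial t=1,\qquad \partial\,\delta(t)\equiv\frac{t^{p-1}}{(p-1)!}+a^{p-1}\pmod p.$$

So, up to a lower term, $\delta(t)$ differentiates like $t^p/p!$. This turns out to be all that is needed.

# 1 Preliminaries

## 1.1 Notation and conventions

A bar denotes reduction modulo $p$. A *prism* is a $p$-torsion free $p$-adic formal scheme with a Frobenius lift $\phi$. A morphism of $p$-adic formal schemes is called smooth, étale or flat if it is so modulo every power of $p$. Absence of $p$-torsion is inherited along flat morphisms and by $p$-adic completions.

On a $\mathbf Z[1/p]$-algebra with an endomorphism $\phi$, put $\delta(f)=(\phi(f)-f^p)/p$. Then $\delta$ commutes with $\phi$. Moreover $\delta(f\pm g)$ and $\delta(fg)$ are integral polynomials in $f,g,\delta(f),\delta(g)$. Hence a subring is $\delta$-stable as soon as it contains $\delta$ of each member of a set of generators.

Fix a smooth morphism of prisms $Y/S$ and a closed subscheme $X\subseteq\overline Y$. Write $\Omega^q$ for $\Omega^q_{Y/S}$; tensor products with $\Omega^q$ are over $\mathcal O_Y$. An *$X$-prism* is a prism $T$ over $S$ with an $S$-morphism $\overline T\to X$. The $X$-prisms form the prismatic site, whose topology is generated by open coverings and quasi-compact faithfully flat morphisms. The morphism $v$ from its topos to $X_{\text{ét}}$ is given by $v^{-1}(U)(T)=\operatorname{Hom}_X(\overline T,U)$.

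A *crystal killed by $p^n$* is a sheaf $E$ of $\mathcal O/p^n$-modules on this site whose restriction $E_T$ to each $T$ is quasi-coherent, with $g^*E_T\xrightarrow{\sim}E_{T'}$ for all $g\colon T'\to T$. A *$p$-adic crystal* is an inverse system $(E_n)$ of such crystals with $E_{n+1,T}/p^n\xrightarrow{\sim}E_{n,T}$. By passage to the limit, these are the crystals of [6, Definition 6.2.1]. We define $p$-adic modules with connection in the same way. Unless called $p$-adic, crystals and modules with connection are killed by a power of $p$.

A *chart* is an affine open $\operatorname{Spf}B\subseteq Y$, lying over an affine open $\operatorname{Spf}A\subseteq S$, with étale coordinates $x_1,\dots,x_r$ over $A$. An $X$-prism $T$ is *adapted* if it is affine and $\overline T\to Y$ factors through a chart. Every $X$-prism has an open covering by adapted ones. So sheaves and their maps are determined by their values on adapted prisms, and the crystal condition can be checked there.

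## 1.2 Envelopes and $p$-connections

Since $d\phi(b)=p\,(b^{p-1}db+d\delta(b))$, the map $\zeta:=p^{-1}\phi^*$ is a $\phi$-linear endomorphism of $\Omega^1$. On a prism over $Y$ we set $\zeta(f\otimes\omega)=\phi(f)\otimes\zeta(\omega)$.

**Proposition 1.2.1.** *Let $X$ be closed, or merely locally closed, in $\overline Y$.*

*(1) There is a universal $X$-prism $D$ with a morphism of $S$-prisms $D\to Y$ lifting $\overline D\to X\to\overline Y$. The map $z\colon\overline D\to X$ is affine.*

*(2) The derivation $pd$ of $\mathcal O_Y$ extends uniquely to a derivation $d'\colon\mathcal O_D\to\mathcal O_D\otimes\Omega^1$, which is natural in $(X,Y,S)$. In a chart, $d'=\sum\partial_k\,dx_k$ with commuting $\partial_k$. Moreover*

$$d'\phi(f)=p\,\zeta(d'f),\qquad d'\delta(f)=\zeta(d'f)-f^{p-1}d'f.\tag{1.2.1}$$

*Proof.* After shrinking $Y$ we may suppose that $X$ is closed. By uniqueness we may work in a chart, where $X$ is defined by an ideal $\mathfrak a\subseteq B$ containing $p$. Let $D^\circ$ be the smallest $\delta$-stable subring of $B[1/p]$ containing $B$ and $p^{-1}\mathfrak a$. Suppose $\operatorname{Spf}C$ is a prism and $B\to C$ commutes with $\phi$ and sends $\mathfrak a$ into $pC$. Then $B[1/p]\to C[1/p]$ carries $D^\circ$ into $C$. Hence the completion of $D^\circ$ has the universal property in (1).

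On $B[1/p]$, the derivation $d'=pd$ satisfies (1.2.1), and its components commute. By (1.2.1), the elements $f\in D^\circ$ with $d'f\in D^\circ\otimes\Omega^1$ form a $\delta$-stable subring. It contains $B$ and $p^{-1}\mathfrak a$, so it is all of $D^\circ$. Now complete and localize. Uniqueness and naturality hold because a derivation from $D^\circ$ to a $p$-torsion free module is determined by its restriction to $B$. □

**Definition 1.2.2.** *A $p$-connection on a quasi-coherent $\mathcal O_D/p^n$-module $M$ is an additive map $\nabla\colon M\to M\otimes\Omega^1$ such that $\nabla(fm)=f\nabla m+m\otimes d'f$. In a chart write $\nabla=\sum\nabla_k\,dx_k$. We call $\nabla$ integrable if the $\nabla_k$ commute, and quasi-nilpotent if each section of $M$ over the inverse image of a chart is killed by a power of each $\nabla_k$. The modules with integrable quasi-nilpotent $p$-connection form the category $\operatorname{MICP}(X/Y/S)$.*

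Quasi-nilpotence can be tested on $M/pM$. Since $D\to Y$ is affine, $M$ may also be regarded as a sheaf on $Y$. Thus the $p$-adic version of this category is that of [6, Definition 4.2.5].

In the integrable case, the rule $\nabla(m\otimes\omega)=\nabla m\wedge\omega+m\otimes p\,d\omega$ defines the *$p$-de Rham complex* $M\otimes\Omega^\bullet$. Derivations and connections extend uniquely along étale maps, so $z_*(M\otimes\Omega^\bullet)$ is a complex on $X_{\text{ét}}$.

# 2 Products with the envelope

## 2.1 Generators and relations

Let $T$ be an $X$-prism. Then $T\times_SY$ is a smooth prism over $T$, and the graph of $\overline T\to\overline Y$ is locally closed in its reduction. By the universal properties, the envelope of this graph is the product $T\times D$ in the prismatic site.

Apply Proposition 1.2.1 to this envelope. It shows that $T\times D$ is affine when $T$ is. It also provides an $\mathcal O_T$-linear derivation

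$$d'\colon\mathcal O_{T\times D}\to\mathcal O_{T\times D}\otimes\Omega^1,$$

natural in $T$ and compatible with the derivation $d'$ of $\mathcal O_D$.

For the rest of §2, let $T=\operatorname{Spf}C$ be adapted to a chart $(B,x_1,\dots,x_r)$, and write $T\times D=\operatorname{Spf}P$. Let $\gamma\colon B\to\overline C$ be the structure map, and choose lifts $a_i\in C$ of the elements $\gamma(x_i)$.

**Theorem 2.1.1.** *Put $t_{ij}=\delta^j\big((x_i-a_i)/p\big)\in P$, for $1\le i\le r$ and $j\ge0$. There are elements $c_{ij}\in\overline C$ such that $\overline P$ has the presentation*

$$\overline P=\overline C[t_{ij}]\big/\big(t_{ij}^p-c_{ij}\big).$$

*Proof.* We construct $P$ explicitly. Let $Q=C[t_1,\dots,t_r]^\wedge$, and consider its subring

$$R:=C+pQ.$$

Because the coordinates are étale, there is a unique $A$-homomorphism $\beta\colon B\to Q$ which lifts $\gamma$ and sends $x_i$ to $a_i+pt_i$. Its image lies in $R$. Extend $\phi$ from $C$ to an endomorphism of $Q$, not a Frobenius lift, by

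$$\phi(t_i):=\beta(\delta x_i)-\delta(a_i)+\frac{(a_i+pt_i)^p-a_i^p}{p}.$$

The maps $\phi\beta$ and $\beta\phi$ agree on $A$, on the $x_i$, and modulo $p$. By étaleness they are equal.

The key point is that *$R$ is $\delta$-stable*. For $c\in C$ and $q\in Q$ we have $(c+pq)^p\equiv c^p\pmod{p^2Q}$. This shows first that $\phi(t_i)\in R$, so that $\phi(Q)\subseteq R$. It then gives

$$\delta(c+pq)\equiv\delta(c)+\phi(q)\pmod{pQ},$$

and the right side lies in $R$. Setting $t_{ij}:=\delta^j(t_i)\in Q[1/p]$, we conclude that

$$t_{ij}^p+p\,t_{i,j+1}=\phi(t_{ij})=\delta^j(\phi(t_i))\in R.\tag{2.1.1}$$

Let $c_{ij}\in\overline C$ be the class of this element modulo $pQ$.

The subring $P^\circ:=R[t_{ij}]$ of $Q[1/p]$ contains $Q$ and is $\delta$-stable. We claim that its completion, equipped with $\beta$, is $P$. Let $\operatorname{Spf}C'$ be a prism over $T$, and let $g\colon B\to C'$ be an $A$-homomorphism which commutes with $\phi$ and lifts $B\to\overline C\to\overline{C'}$. By étaleness, a $C$-homomorphism $h\colon Q\to C'$ satisfies $h\beta=g$ exactly when $h(t_i)=(g(x_i)-a_i)/p$ for all $i$. This $h$ commutes with $\phi$, since it does so on $C$ and on $pt_i=\beta(x_i)-a_i$. Hence $h[1/p]$ carries every $t_{ij}$ into $C'$, and $h$ extends uniquely to the completion of $P^\circ$. This is the required universal property.

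It remains to reduce modulo $p$. If a ring $G$ is $p$-torsion free and $q\in G$ is a nonzerodivisor modulo $p$, then

$$G[q/p]\cong G[u]/(pu-q),\qquad\text{and so}\qquad G[q/p]/p\cong(\overline G/q)[u].$$

Indeed, an equation $pf=(pu-q)f'$ in $G[u]$ forces $p\mid f'$. So $G[u]/(pu-q)$ is $p$-torsion free and embeds in its localization $G[1/p]$.

Starting from $Q$, adjoin the elements $t_{i,j+1}=q/p$, where $q=\phi(t_{ij})-t_{ij}^p$, one at a time in order of increasing $j$. When $t_{i,j+1}$ is adjoined, $t_{ij}$ is still a polynomial variable modulo $p$. By (2.1.1), $q$ reduces to $c_{ij}-t_{ij}^p$, which is therefore a nonzerodivisor. Thus, modulo $p$, this step imposes the relation $t_{ij}^p=c_{ij}$ and adds the variable $t_{i,j+1}$. Passing to the direct limit proves the theorem. □

## 2.2 The Poincaré lemma

For $I=(I_1,\dots,I_r)\in\mathbf N^r$, write $I_i=\sum_jn_{ij}p^j$ with $0\le n_{ij}<p$, and put

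$$e_I:=\prod_{i,j}\frac{t_{ij}^{\,n_{ij}}}{n_{ij}!}\in P.$$

Set $e_I=0$ if some entry of $I$ is negative. By Theorem 2.1.1, the $e_I$ with $I\in\mathbf N^r$ form a basis of $\overline P$ over $\overline C$. Since $P$ and $C$ are $p$-torsion free, they also form a basis of $P/p^n$ over $C/p^n$.

Give $t_{ij}$ the weight $p^j$, so that $e_I$ has weight $|I|=\sum I_i$. Let $F_m\subseteq\overline P$ be the $\overline C$-span of the monomials of weight at most $m$, which is zero for $m<0$. This filtration is multiplicative. A monomial of weight $m$ in which some exponent is at least $p$ lies in $F_{m-1}$. Hence $F_m$ has the basis $\{e_I:|I|\le m\}$. Let $\epsilon_1,\dots,\epsilon_r$ be the standard basis of $\mathbf N^r$.

**Lemma 2.2.1.** *In $\overline P$ we have $\partial_ke_I\equiv e_{I-\epsilon_k}\pmod{F_{|I|-2}}$.*

*Proof.* By Theorem 2.1.1, every $p$th power in $\overline P$ lies in $\overline C$. So does the image of $B$. Hence, modulo $p$, the coefficients of any form $\zeta(\sum f_l\,dx_l)=\sum\phi(f_l)\,\zeta(dx_l)$ lie in $\overline C=F_0$. Formula (1.2.1) therefore gives

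$$\partial_kt_{i,j+1}\equiv-t_{ij}^{p-1}\,\partial_kt_{ij}\pmod{F_0}.$$

We have $d't_{i0}=dx_i$ and $(p-1)!\equiv-1$. By induction on $j$ it follows that, modulo $F_{p^j-2}$,

$$\partial_kt_{ij}\equiv0\quad(i\ne k),\qquad\partial_kt_{kj}\equiv\prod_{l<j}\frac{t_{kl}^{p-1}}{(p-1)!}.$$

The Leibniz rule now yields

$$\partial_ke_I\equiv\sum_{j\,:\,n_{kj}>0}e_{I-p^j\epsilon_k}\prod_{l<j}\frac{t_{kl}^{p-1}}{(p-1)!}\pmod{F_{|I|-2}}.$$

Each term has weight $|I|-1$. If $n_{kl}>0$ for some $l<j$, the $j$th term contains $t_{kl}^p$ and so lies in $F_{|I|-2}$. This leaves only the term belonging to the lowest nonzero digit of $I_k$, if there is one. That term is $e_{I-\epsilon_k}$, by the rule for subtracting $1$ in base $p$. □

In particular $\partial_kF_m\subseteq F_{m-1}$, so $\partial_k$ is locally nilpotent on $\overline P$, and hence on each $P/p^n$. Iterating the lemma, we find that in $\overline P$

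$$\partial^Ie_I=1,\qquad\partial^Je_I=0\quad\text{if }|J|\ge|I|\text{ and }J\ne I.\tag{2.2.1}$$

**Theorem 2.2.2.** *With the notation above, the following hold.*

*(1) If $V$ is a $C$-module killed by a power of $p$, then $(V\otimes_CP\otimes\Omega^\bullet,\,1\otimes d')$ is a resolution of $V$.*

*(2) Let $N$ be a $P$-module killed by a power of $p$. Let $\nabla_1,\dots,\nabla_r$ be commuting, locally nilpotent, additive operators on $N$ with $\nabla_k(fy)=f\nabla_ky+\partial_k(f)y$. Put $N^\nabla=\bigcap\ker\nabla_k$. Then $N^\nabla\otimes_CP\to N$ is an isomorphism.*

*Proof.* (1) Since $P/p^n$ is free over $C/p^n$, dévissage reduces us to the case $pV=0$. Filter the complex by weight, giving each $dx_k$ weight $1$. By Lemma 2.2.1, the associated graded complex is the tensor product of $V$ with $r$ copies of

$$\bigoplus_{a\ge0}\overline C\,e_a\longrightarrow\bigoplus_{a\ge0}\overline C\,e_a\,dx,\qquad e_a\mapsto e_{a-1}\,dx.$$

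This last complex is $\overline C$ in weight $0$ and is contractible in each positive weight. So the graded piece of weight $0$ is $V$, and the others are acyclic. The filtration is exhaustive, and (1) follows.

(2) Suppose first that $pN=0$. Let $N_m$ be the set of elements killed by all $\nabla^J$ with $|J|>m$. Then $N_{-1}=0$ and $N=\bigcup N_m$. If $y\in N_m$ and $|I|=m$, then $\nabla^Iy\in N^\nabla$, and (2.2.1) shows that

$$y-\sum_{|I|=m}e_I\,\nabla^Iy\in N_{m-1}.$$

Surjectivity follows by induction on $m$. If $\sum_{|I|\le m}e_Iy_I=0$ with $y_I\in N^\nabla$, then applying $\nabla^J$ with $|J|=m$ gives $y_J=0$. Injectivity follows, again by induction.

In general, use induction on the power of $p$ killing $N$. The result holds for $pN$ and for $N/pN$. By (1), the de Rham complex of $pN$ then has vanishing $H^1$, so

$$0\to(pN)^\nabla\to N^\nabla\to(N/pN)^\nabla\to0$$

is exact. Tensor with $P$ and apply the five lemma. □

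# 3 Prismatic crystals and their cohomology

## 3.1 Linearization

For a quasi-coherent $\mathcal O_D/p^n$-module $M$, define a sheaf on the prismatic site by

$$L(M)(T):=\Gamma(T\times D,\ \mathrm{pr}_D^*M).$$

If $T$ is adapted to a chart whose inverse image in $D$ is $W$, then $L(M)(T)=M(W)\otimes_{\mathcal O(W)}P$.

Since $\mathrm{pr}_D$ is compatible with $d'$, a $p$-connection on $M$ induces an $\mathcal O$-linear map $\nabla\colon L(M)\to L(M\otimes\Omega^1)$. Its components are $\nabla_k\otimes1+1\otimes\partial_k$. If $M\in\operatorname{MICP}(X/Y/S)$, these commute and are locally nilpotent, and we obtain a complex $L(M\otimes\Omega^\bullet)$.

**Proposition 3.1.1.** *We have $R^qv_*L(M)=0$ for $q>0$. There is a natural isomorphism $z_*M\cong v_*L(M)$, which is $z_*\mathcal O_D$-linear and compatible with $p$-connections and their de Rham differentials.*

*Proof.* Let $j$ be the localization morphism of the prismatic topos at $D$. Let $\widetilde M$ be the sheaf $(g\colon T\to D)\mapsto\Gamma(T,g^*M)$. Then $L(M)=j_*\widetilde M$.

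Consider a finite covering of an affine prism over $D$ by affine prisms. The augmented Čech complex of $\widetilde M$ is the Amitsur complex of a module for a faithfully flat ring map, so it is exact. Such coverings are cofinal. By Cartan's criterion [8, Tag 03F9], $\widetilde M$ therefore has no higher cohomology on affine prisms.

The sheaf $R^qj_*\widetilde M$ is associated with $T\mapsto H^q(T\times D,\widetilde M)$. It vanishes for $q>0$, because $T\times D$ is affine when $T$ is. Hence $Rv_*L(M)=R(vj)_*\widetilde M$.

For $U$ étale over $X$, let $D_U\to D$ be the étale morphism lifting $U\times_X\overline D\to\overline D$. By the lifting property of étale maps, $D_U$ is a prism and represents $v^{-1}(U)\times D$. Thus $R^q(vj)_*\widetilde M$ is associated with $U\mapsto H^q(D_U,\widetilde M)$. Since $D_U$ is affine when $U$ is, this sheaf is $z_*M$ for $q=0$ and vanishes for $q>0$.

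The resulting isomorphism sends a section of $M$ over $D_U$ to its pullbacks along the maps $T\times D\to D_U$, for $T$ over $U$. These maps respect $d'$, since derivations extend uniquely along $D_U\to D$. This gives the stated compatibilities. □

## 3.2 Crystals and $p$-connections

**Proposition 3.2.1.** *For every crystal $E$, the module $E_D$ has a natural integrable quasi-nilpotent $p$-connection, equal to $d'$ when $E=\mathcal O/p^n$. For adapted $T=\operatorname{Spf}C$, the isomorphisms $\mathrm{pr}_D^*E_D\cong E_{T\times D}\cong\mathrm{pr}_T^*E_T$ induce*

$$\big(L(E_D)(T),\nabla\big)\cong\big(E(T)\otimes_CP,\ 1\otimes d'\big).\tag{3.2.1}$$

*Proof.* Let $Z$ be $D$ or $T\times D$. Let $Z'$ be the formal scheme defined by the trivial square-zero extension $\mathcal O_Z\oplus(\mathcal O_Z\otimes\Omega^1)$. It is a prism, with Frobenius lift $(f,\omega)\mapsto(\phi f,\,p\zeta\omega)$. Consider the ring homomorphisms

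$$f\mapsto(f,0)\qquad\text{and}\qquad f\mapsto(f,d'f).$$

They commute with $\phi$ by (1.2.1), agree on $\mathcal O_S$, and agree modulo $p$ on $\mathcal O_Y$. So they define two morphisms of $X$-prisms $s_0,s_1\colon Z'\to Z$, both restricting to the identity on $Z$.

Use $s_0$ to identify $E_{Z'}$ with $E_Z\oplus(E_Z\otimes\Omega^1)$, and define $\nabla$ on $E_Z$ by $s_1^*(e)=(e,\nabla e)$. The semilinearity of $s_1^*$ is the Leibniz rule.

The projection $\mathrm{pr}_D$ extends to the thickenings and commutes with $s_0$ and $s_1$. Hence the connection on $E_{T\times D}$ is the pullback of the connection on $E_D$. On the other hand, $\mathrm{pr}_Ts_0=\mathrm{pr}_Ts_1$, because $d'$ kills $\mathcal O_T$. Hence the connection on $E_{T\times D}$ kills $E(T)$. This proves (3.2.1).

Finally, take for $T$ the inverse image $W\subseteq D$ of a chart. The map $\mathrm{pr}_D^*\colon E_D(W)\to L(E_D)(W)$ is horizontal. It is injective, since the diagonal $W\to W\times D$ provides a retraction. By (3.2.1), the operators $\nabla_k$ commute and are locally nilpotent on its target. The same is therefore true on its source. □

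In particular, $d'$ is quasi-nilpotent on $\mathcal O_D$.

**Theorem 3.2.2.** *Let $Y/S$ be a smooth morphism of prisms and $X$ any closed subscheme of $\overline Y$. Then $E\mapsto(E_D,\nabla)$ is an equivalence from the category of crystals on the prismatic site of $X/S$ to $\operatorname{MICP}(X/Y/S)$. A quasi-inverse is*

$$K(M):=\ker\big(\nabla\colon L(M)\to L(M\otimes\Omega^1)\big).$$

*These functors also give an equivalence between the corresponding categories of $p$-adic objects.*

*Proof.* Let $M\in\operatorname{MICP}(X/Y/S)$. For adapted $T=\operatorname{Spf}C$, Theorem 2.2.2(2) gives a horizontal isomorphism, natural in $T$:

$$K(M)(T)\otimes_CP\xrightarrow{\ \sim\ }L(M)(T).\tag{3.2.2}$$

Let $T'=\operatorname{Spf}C'\to T$ be a morphism, and write $T'\times D=\operatorname{Spf}P'$. Then we have horizontal isomorphisms

$$L(M)(T')=L(M)(T)\otimes_PP'\cong\big(K(M)(T)\otimes_CC'\big)\otimes_{C'}P'.$$

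Taking horizontal sections and using Theorem 2.2.2(1), we get $K(M)(T')=K(M)(T)\otimes_CC'$. Thus $K(M)$ is a crystal.

For a crystal $E$, formula (3.2.1) and Theorem 2.2.2(1) give $K(E_D)\cong E$. Conversely, (3.2.1) for the crystal $K(M)$, together with (3.2.2), gives an isomorphism of sheaves $L(K(M)_D)\cong L(M)$. It is $P$-linear and horizontal on each adapted prism. Applying $v_*$ and Proposition 3.1.1, we obtain a horizontal isomorphism $z_*K(M)_D\cong z_*M$ of $z_*\mathcal O_D$-modules. Since $D\to Y$ is affine, this means that $K(M)_D\cong M$. Both isomorphisms are natural, so the two functors are quasi-inverse.

The equivalence extends to inverse systems. A system $(E_n)$ is $p$-adic when the maps of crystals $E_{n+1}/p^n\to E_n$ are isomorphisms. An equivalence reflects isomorphisms, so this can be checked on $D$. □

## 3.3 Cohomology

**Theorem 3.3.1.** *In the situation of Theorem 3.2.2, every crystal $E$ admits a canonical and functorial isomorphism*

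$$Rv_*E\cong z_*(E_D\otimes\Omega^\bullet_{Y/S},\nabla)$$

*in the derived category of $X_{\text{ét}}$. For a $p$-adic crystal, it holds in the derived category of inverse systems, and also for the inverse limits.*

*Proof.* By (3.2.1) and Theorem 2.2.2(1), the map

$$E\longrightarrow L(E_D\otimes\Omega^\bullet)\tag{3.3.1}$$

is a resolution, already on sections over each adapted prism. By Proposition 3.1.1, its terms are $v_*$-acyclic, and $v_*L(E_D\otimes\Omega^\bullet)=z_*(E_D\otimes\Omega^\bullet)$. This proves the first assertion.

The resolution (3.3.1) is functorial in $E$, so the argument applies to an inverse system $(E_n)$. This is the strict quasi-isomorphism of [6, Theorem 6.3.5]. On affine objects, the systems $E_n$ and $z_*(E_{n,D}\otimes\Omega^q)$ have surjective transition maps and no higher cohomology. Their limits are therefore their derived limits. The last assertion follows because $Rv_*$ commutes with $R\varprojlim$. □

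Independence of the embedding, which is the prismatic Poincaré lemma of [6, Theorem 4.3.1], is now a consequence.

**Corollary 3.3.2.** *Let $g\colon Y\to Y'$ be a morphism of smooth prisms over $S$ such that $X\to\overline{Y'}$ is also a closed immersion. Then pullback along the induced map of envelopes $g\colon D\to D'$ is an equivalence*

$$g^*\colon\operatorname{MICP}(X/Y'/S)\to\operatorname{MICP}(X/Y/S).$$

*For each object $M$ of the source, $M\otimes\Omega^\bullet_{Y'/S}\to g^*M\otimes\Omega^\bullet_{Y/S}$ is a quasi-isomorphism of complexes on $X$. The same holds for $p$-adic objects, modulo every power of $p$.*

*Proof.* The map $D\to D'$ respects $d'$, so it is compatible with the maps $s_0$ and $s_1$ of Proposition 3.2.1. Hence $g^*E_{D'}\cong E_D$ as modules with $p$-connection, for every crystal $E$. The first assertion now follows from Theorem 3.2.2.

For the second, write $M=E_{D'}$. The map in question is obtained by applying $v_*$ to the pullback map between the resolutions (3.3.1) attached to $Y'$ and to $Y$. Both are $v_*$-acyclic resolutions of $E$, so it is a quasi-isomorphism. □

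**Remark 3.3.3.** No flat covering has been constructed. The flat topology entered only through the exactness of the Amitsur complex. The proofs therefore apply unchanged to the étale topology on prisms, and to the Zariski topology with $X_{\mathrm{Zar}}$ in place of $X_{\text{ét}}$. For singular $X$, our results concern the site of $p$-torsion free prisms; we make no claim about derived prismatic cohomology.
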